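\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PM}{\mathcal P(M)}
\newcommand{\PK}{\mathcal P(K)}

\title{The Laplace principle for singular Gibbs measures on Polish spaces:\\
A proof by choosing one configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\hrule
\vspace{5mm}

{\small
\noindent\textbf{Abstract.}
We give a short proof of Garc\'ia-Zelada's Laplace principle for Gibbs measures on a Polish space, under its original hypotheses, at positive and at zero temperature. For each number of particles we choose one configuration at which the Gibbs density is at least a fixed mixture of product densities. Any limit point of the resulting empirical measures has the required bound on its free energy. The proof uses no theorem from the theory of large deviations, no subadditivity of the entropy and no compactness argument for laws of random measures.

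\medskip
\noindent\textbf{R\'esum\'e.}
Nous donnons une preuve courte du principe de Laplace de Garc\'ia-Zelada pour les mesures de Gibbs sur un espace polonais, sous ses hypoth\`eses d'origine, \`a temp\'erature positive ou nulle. Pour chaque nombre de particules, nous choisissons une configuration o\`u la densit\'e de Gibbs majore un m\'elange fix\'e de densit\'es produits. Toute valeur d'adh\'erence des mesures empiriques ainsi obtenues v\'erifie la borne voulue sur l'\'energie libre.

\medskip
\noindent\textit{2010 MSC:} 60F10; 60K35; 82C22

\medskip
\noindent\textit{Keywords:} Gibbs measure; Empirical measure; Laplace principle; Large deviation principle; Relative entropy
}

\vspace{5mm}
\hrule

\section{Introduction}
\label{section: introduction}

This note concerns the main theorem of Garc\'ia-Zelada \cite{gz}, a Laplace principle for Gibbs measures whose energies may be singular and need not come from a pair potential. That theorem followed the work of Dupuis, Laschos and Ramanan \cite{dlr} on two-body interactions, and a closely related result on compact spaces was found independently by Berman \cite{berman}. Liu and Wu \cite{liuwu} and Hoeksema, Holding, Maurelli and Tse \cite{hhmt} treat measurable interactions at positive temperature, under hypotheses of a different kind.

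The theorem consists of two inequalities. One follows from Jensen's inequality and the law of large numbers, and for it we keep the argument of \cite{gz,berman}. The difficulty lies in the other one, which contains the upper bound of Sanov's theorem as the case of zero energy. In \cite{gz,berman} it is proved, in the spirit of Dupuis and Ellis \cite{de}, by minimizing over laws of $n$ particles and passing to the limit in a space of laws of random measures. At positive temperature one may instead quote Sanov's theorem together with Mariani's extension of Varadhan's lemma \cite[Theorem 3.5]{mariani}. Remark \ref{remark: other} gives more detail on both routes.

We replace these arguments by the observation that one probability density cannot be strictly larger than another at every point. Applied to a mixture of product densities and to the Gibbs density, it produces a single configuration of $n$ particles that carries a bound on both the energy and the entropy. It then remains to extract a convergent subsequence.

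The ingredients are classical. Mixtures of likelihood ratios are a standard tool in sequential analysis \cite{robbins}, and weighted countable lists of densities are standard in universal coding and estimation \cite{barroncover}. Lemma \ref{lemma: entropy} is one half of the variational formula of Donsker and Varadhan \cite{dv}, and we include its proof. Embedding the space in a compact one is a familiar device in the theory of weak convergence \cite[Chapter II]{parthasarathy}. Our contribution is the use of the mixture to reduce the theorem to a statement about one deterministic sequence of configurations. We have not seen this reduction elsewhere.

In the remainder of Section \ref{section: introduction} we recall the setting and the statements of \cite{gz}. Section \ref{section: proof} explains the idea, proves the theorem and its corollary, and ends with a comparison with other proofs.

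\subsection{Model}

Let $M$ be a Polish space. We write $\PM$ for the set of Borel probability measures on $M$ with the weak topology, which is metrizable. The data are a measure $\pi\in\PM$, positive numbers $\beta_n\to\beta\in(0,\infty]$, and symmetric measurable functions $W_n:M^n\to(-\infty,\infty]$. They determine the non-normalized \textbf{Gibbs measures}
\[
d\gamma_n=e^{-n\beta_nW_n}\,d\pi^{\otimes n}.
\]
The empirical measure of $x\in M^n$ is $i_n(x)=\frac1n\sum_{i=1}^n\delta_{x_i}$. By symmetry we may define $\tilde W_n$ on $\PM$ by $\tilde W_n(i_n(x))=W_n(x)$, with $\tilde W_n=\infty$ outside $i_n(M^n)$. The \textbf{relative entropy} is $D(\mu\|\pi)=\int\rho\log\rho\,d\pi$ if $d\mu=\rho\,d\pi$, and it is infinite if $\mu$ has no density with respect to $\pi$.

\medskip
\noindent\textbf{Stable sequence (S).}
The functions $W_n$ have a common real lower bound.

\medskip
\noindent\textbf{Confining sequence (C).}
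If $n_1<n_2<\cdots$ and $\sup_j\tilde W_{n_j}(\mu_j)<\infty$, then $\{\mu_j\}$ is relatively compact in $\PM$.

\begin{definition}[Macroscopic limit]
Let $\{W_n\}$ be stable and let $W:\PM\to(-\infty,\infty]$ be measurable. Put
\[
\mathcal N=\Big\{\mu\in\PM:\ D(\mu\|\pi)<\infty\ \text{ and }\
\limsup_{n\to\infty}\mathbb E_{\mu^{\otimes n}}[W_n]\le W(\mu)\Big\}
\]
and consider the following conditions.
\begin{description}
\item[(A1)] Whenever $\mu_n\to\mu$ in $\PM$, we have $\liminf_n\tilde W_n(\mu_n)\ge W(\mu)$.
\item[(A2)] Every $\mu\in\PM$ satisfies $\limsup_n\mathbb E_{\mu^{\otimes n}}[W_n]\le W(\mu)$.
\item[(A2')] Every $\mu\in\PM$ with $W(\mu)<\infty$ is the limit of a sequence $\mu_j\in\mathcal N$ with $\limsup_jW(\mu_j)\le W(\mu)$.
\end{description}
The function $W$ is called the \textbf{positive temperature macroscopic limit} of $\{W_n\}$ when (A1) and (A2) hold, and its \textbf{zero temperature macroscopic limit} when (A1) and (A2') hold.
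\end{definition}

\subsection{Main results}

The \textbf{free energy} is
\[
F=W+\frac1\beta D(\cdot\,\|\pi),
\]
which means $F=W$ when $\beta=\infty$. We use the convention $\log0=-\infty$.

\begin{theorem}[Laplace principle, {\cite[Theorem 1.2]{gz}}]
\label{theorem: laplace}
Assume (S) and (A1). Assume also (A2) if $\beta<\infty$, and (A2') and (C) if $\beta=\infty$. Then every bounded continuous $f:\PM\to\mathbb R$ satisfies
\[
\lim_{n\to\infty}\frac1{n\beta_n}\log\int_{M^n}e^{-n\beta_nf\circ i_n}\,d\gamma_n
=-\inf_{\mu\in\PM}\{f(\mu)+F(\mu)\}.
\]
\end{theorem}

The infimum is allowed to be $+\infty$. For the next statement we need $\inf F<\infty$, since otherwise the rate function is not defined.

\begin{corollary}[Large deviation principle, {\cite[Corollary 1.3]{gz}}]
\label{cor: deviations}
Under the hypotheses of Theorem \ref{theorem: laplace}, let $Z_n=\gamma_n(M^n)$ be positive and let $\inf F<\infty$. Put $\mathbb P_n=\gamma_n/Z_n$ and $I=F-\inf F$. Then, for $A\subset\PM$ open and $C\subset\PM$ closed,
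\[
\liminf_{n\to\infty}\frac1{n\beta_n}\log\mathbb P_n(i_n^{-1}(A))\ge-\inf_AI,
\qquad
\limsup_{n\to\infty}\frac1{n\beta_n}\log\mathbb P_n(i_n^{-1}(C))\le-\inf_CI.
\]
\end{corollary}

\section{Proof of the theorem}
\label{section: proof}

\subsection{Idea of the proof}

Given a measurable $f:\PM\to(-\infty,\infty]$ that is bounded from below, put
\[
H_n=W_n+f\circ i_n,
\qquad
F_n=-\frac1{n\beta_n}\log\int_{M^n}e^{-n\beta_nH_n}\,d\pi^{\otimes n}.
\]
By (S), the functions $H_n$ and the numbers $F_n$ have a common real lower bound. We must show that $F_n\to\inf(f+F)$ when $f$ is bounded and continuous.

For the lower limit we would like a configuration whose energy plus $1/\beta_n$ times its entropy is at most $F_n+o(1)$. An empirical measure usually has infinite entropy, so we bound instead its integrals against countably many test functions. These bounds pass to the limit, where they control the entropy.

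We choose the test functions on a compact space. Every Polish space is homeomorphic to a $G_\delta$ subset of the Hilbert cube $K=[0,1]^{\mathbb N}$ \cite[Theorem 4.14]{kechris}. We therefore regard $M$ as a Borel subset of $K$, and $\PM$ as the set of $\mu\in\PK$ with $\mu(M)=1$. Recall that $C(K)$ is separable and that $\PK$ is compact and metrizable. By the portmanteau theorem, $\mu_n\to\mu$ weakly if and only if $\liminf_n\mu_n(O)\ge\mu(O)$ for all open $O$ (see \cite[Chapter II.6]{parthasarathy}). The open subsets of $M$ are the traces of those of $K$, so
\begin{equation}
\label{eq: topology}
\text{for }\mu_n,\mu\in\PM,\qquad
\mu_n\to\mu\text{ in }\PM
\iff
\mu_n\to\mu\text{ in }\PK.
\end{equation}
Fix once and for all a sequence $g_1,g_2,\dots$ that is dense, for the uniform norm, in
\[
\mathcal G=\Big\{g\in C(K):\ \int e^g\,d\pi=1\Big\}.
\]
Every $g\in C(K)$ becomes an element of $\mathcal G$ after subtracting the constant $\log\int e^g\,d\pi$.

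\subsection{Proof of Theorem \ref{theorem: laplace}: Lower limit bound}

The first lemma chooses the configuration.

\begin{lemma}[Choice of a configuration]
\label{lemma: choice}
Let $U:M^n\to(-\infty,\infty]$ be measurable, with $Z=\int e^{-U}d\pi^{\otimes n}\in(0,\infty)$. Then there is $x\in M^n$ such that
\[
U(x)+\sum_{i=1}^ng_k(x_i)\le-\log Z+k\log2
\qquad\text{for all }k\ge1.
\]
\end{lemma}

\begin{proof}
The functions
\[
q(x)=\sum_{k\ge1}2^{-k}\prod_{i=1}^ne^{g_k(x_i)}
\qquad\text{and}\qquad
\frac{e^{-U(x)}}{Z}
\]
both have integral $1$ with respect to $\pi^{\otimes n}$. Hence $q(x)\le e^{-U(x)}/Z$ for some $x\in M^n$. At this point each term of the series is at most $e^{-U(x)}/Z$, and we take logarithms.
\end{proof}

The second lemma recovers the entropy from the test functions.

\begin{lemma}[Entropy bound, after Donsker and Varadhan]
\label{lemma: entropy}
Let $\mu\in\PK$ and $c\in\mathbb R$. If $\int g_k\,d\mu\le c$ for all $k$, then $\mu\in\PM$ and $D(\mu\|\pi)\le c$.
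\end{lemma}

\begin{proof}
By density the hypothesis holds on all of $\mathcal G$, so
\[
\int g\,d\mu\le c+\log\int e^g\,d\pi
\]
for every $g\in C(K)$. This extends by dominated convergence to every bounded Borel $g$, since such a function is the $(\mu+\pi)$-almost everywhere limit of a uniformly bounded sequence in $C(K)$.

If $\pi(B)=0$, the choice $g=t\mathbf 1_B$ gives $t\mu(B)\le c$ for all $t>0$, so $\mu(B)=0$. Thus $d\mu=\rho\,d\pi$ for some $\rho$, and in particular $\mu(M)=1$. Now take $g=\max(-t,\min(\log\rho,t))$. Since $e^g\le\rho+e^{-t}$, we get
\[
\int\min(\log\rho,t)\,d\mu\le c+\log(1+e^{-t}).
\]
The negative part of $\log\rho$ is $\mu$-integrable because $\rho\log\rho\ge-1/e$. We may therefore let $t\to\infty$ by monotone convergence.
\end{proof}

We now prove that
\begin{equation}
\label{eq: lower}
\liminf_{n\to\infty}F_n\ge\inf(f+F)
\end{equation}
for every lower semicontinuous $f:\PM\to(-\infty,\infty]$ that is bounded from below.

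\begin{proof}[Proof of (\ref{eq: lower})]
Let $\ell=\liminf_nF_n$. We may assume $\ell<\infty$ and restrict $n$ to a subsequence along which $F_n$ is finite and tends to $\ell$. Apply Lemma \ref{lemma: choice} to $U=n\beta_nH_n$ and let $\mu_n$ be the empirical measure of the configuration it gives. Dividing by $n\beta_n$, we obtain
\begin{equation}
\label{eq: key}
\tilde W_n(\mu_n)+f(\mu_n)+\frac1{\beta_n}\int g_k\,d\mu_n
\le F_n+\frac{k\log2}{n\beta_n}
\qquad\text{for all }k\ge1.
\end{equation}
Along a further subsequence, $\mu_n$ converges in $\PK$ to some $\mu$, and $\tilde W_n(\mu_n)+f(\mu_n)$ converges to some $h\in(-\infty,\infty]$. Since $n\beta_n\to\infty$, the limit of (\ref{eq: key}) for fixed $k$ is
\[
h+\frac1\beta\int g_k\,d\mu\le\ell.
\]
In particular $h$ is finite. We claim that
\begin{equation}
\label{eq: claim}
\mu\in\PM
\qquad\text{and}\qquad
h+\frac1\beta D(\mu\|\pi)\le\ell.
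\end{equation}
If $\beta<\infty$, this is Lemma \ref{lemma: entropy} with $c=\beta(\ell-h)$. If $\beta=\infty$, the inequality says $h\le\ell$, which we already have. In that case $\tilde W_n(\mu_n)$ is bounded from above, so by (C) a subsequence of $\{\mu_n\}$ converges in $\PM$. Its limit is $\mu$ by (\ref{eq: topology}), and the claim follows.

By (\ref{eq: topology}), $\mu_n\to\mu$ in $\PM$. Condition (A1) applies along subsequences, as one sees by putting $\mu_n=\mu$ at the missing indices. Together with the lower semicontinuity of $f$, it gives $W(\mu)+f(\mu)\le h$. Hence $f(\mu)+F(\mu)\le\ell$ by (\ref{eq: claim}).
\end{proof}

\subsection{Proof of Theorem \ref{theorem: laplace}: Upper limit bound}

It remains to show that, for $f$ bounded and continuous,
\begin{equation}
\label{eq: upper}
\limsup_{n\to\infty}F_n\le\inf(f+F).
\end{equation}
This is the argument of \cite{gz,berman}, written directly with Jensen's inequality.

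\begin{proof}[Proof of (\ref{eq: upper})]
Take $\mu\in\mathcal N$ with $W(\mu)<\infty$ and write $d\mu=\rho\,d\pi$. Then $\log\rho$ is $\mu$-integrable, and $H_n$ is $\mu^{\otimes n}$-integrable for large $n$. Restricting the integral to $\{\rho>0\}^n$ and using Jensen's inequality, we get
\[
\int e^{-n\beta_nH_n}\,d\pi^{\otimes n}
\ge\mathbb E_{\mu^{\otimes n}}\Big[e^{-n\beta_nH_n-\sum_i\log\rho(x_i)}\Big]
\ge e^{-n\beta_n\mathbb E_{\mu^{\otimes n}}[H_n]-nD(\mu\|\pi)},
\]
that is,
\[
F_n\le\mathbb E_{\mu^{\otimes n}}[f\circ i_n]+\mathbb E_{\mu^{\otimes n}}[W_n]+\frac1{\beta_n}D(\mu\|\pi).
\]
Let $X_1,X_2,\dots$ be independent with law $\mu$. The strong law of large numbers, applied to each $g_k$, shows that almost surely $i_n(X_1,\dots,X_n)\to\mu$ in $\PK$, and hence in $\PM$. So the first term on the right tends to $f(\mu)$. By the definition of $\mathcal N$, it follows that $\limsup_nF_n\le f(\mu)+F(\mu)$.

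We have proved $\limsup_nF_n\le\inf_{\mathcal N}(f+F)$. This infimum equals the infimum over $\PM$. For $\beta<\infty$, condition (A2) puts every $\mu$ with $F(\mu)<\infty$ in $\mathcal N$. For $\beta=\infty$, the equality follows from (A2') and the continuity of $f$.
\end{proof}

The bounds (\ref{eq: lower}) and (\ref{eq: upper}) together prove Theorem \ref{theorem: laplace}.

\subsection{Proof of Corollary \ref{cor: deviations}}

\begin{proof}
The theorem with $f=0$ gives $\frac1{n\beta_n}\log Z_n\to-\inf F$, which is finite by (S) and by hypothesis. It is therefore enough to prove the two bounds with $\gamma_n$ and $F$ in place of $\mathbb P_n$ and $I$.

The bound for a closed set $C$ is (\ref{eq: lower}) for the function $f$ equal to $0$ on $C$ and to $\infty$ elsewhere.

Let $A$ be open and let $\mu\in A$ satisfy $F(\mu)<\infty$. Choose a continuous $\varphi:\PM\to[0,1]$ that vanishes at $\mu$ and equals $1$ outside $A$. For $t>0$,
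\[
\int e^{-n\beta_nt\,\varphi\circ i_n}\,d\gamma_n
\le\gamma_n(i_n^{-1}(A))+e^{-n\beta_nt}Z_n.
\]
The theorem with $f=t\varphi$ then gives
\[
-F(\mu)\le\max\Big\{\liminf_{n\to\infty}\frac1{n\beta_n}\log\gamma_n(i_n^{-1}(A)),\ -t-\inf F\Big\}.
\]
Let $t\to\infty$ and take the supremum over $\mu$.
\end{proof}

\begin{remark}[Compact level sets]
The same choice of configurations shows that $I$ is a good rate function. Suppose $F(\nu_j)\le a<\infty$ for all $j$, and let $d$ be a bounded metric inducing the topology of $\PM$. By (\ref{eq: upper}) there are $n_1<n_2<\cdots$ such that $F_{n_j}\le a+1/j$ for the function $f=j\,d(\cdot,\nu_j)$. Lemma \ref{lemma: choice} gives measures $\mu_j$ with
\[
\tilde W_{n_j}(\mu_j)+j\,d(\mu_j,\nu_j)+\frac1{\beta_{n_j}}\int g_k\,d\mu_j
\le a+\frac1j+\frac{k\log2}{n_j\beta_{n_j}}
\qquad\text{for all }k\ge1.
\]
Taking $k=1$ and using (S), we see that $d(\mu_j,\nu_j)\to0$. Now discard the term $j\,d(\mu_j,\nu_j)$. The argument after (\ref{eq: key}), with $f=0$ and $\ell=a$, shows that a subsequence of $\{\mu_j\}$, and so of $\{\nu_j\}$, converges to some $\mu\in\PM$ with $F(\mu)\le a$.
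\end{remark}

\begin{remark}[Other proofs of the lower limit bound]
\label{remark: other}
The proof in \cite{gz} first writes $F_n$ as an infimum over $\mathcal P(M^n)$ and then takes limits in $\mathcal P(\PM)$. It relies on two properties of the entropy \cite[Lemmas 3.2 and 3.3]{gz}, which are equivalent to the upper bound and to the exponential tightness in Sanov's theorem. It also needs the measurability of $\tilde W_n$, a version of (A1) for random measures and, when $\beta=\infty$, a version of (C) for random measures. The proof in \cite{berman} also works with laws of random measures and uses the subadditivity of the entropy.

For $\beta<\infty$, the shortest derivation we know from earlier results applies \cite[Theorem 3.5]{mariani} to Sanov's theorem. It thus rests on two large deviation theorems. The first requires a passage from local bounds to bounds on closed sets. The second, Sanov's theorem on a Polish space, is usually proved through Cram\'er's theorem or projective limits \cite[Section 6.2]{dz}, or through discretization \cite{bopr}.

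None of these steps occurs above. Lemma \ref{lemma: choice} takes the place of the local bounds and of their globalization. Exponential tightness is not needed, because a limit point always exists in $\PK$, and for $\beta<\infty$ its absolute continuity places it in $\PM$. Conditions (A1) and (C) are used only as stated, on one deterministic sequence. In particular, taking $W_n=0$, $W=0$ and $\beta_n=1$, we obtain Sanov's theorem as a consequence.
\end{remark}

\end{document}
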